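\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\wmin}{W_{\min}}
\newcommand{\ud}{\mathrm{d}}

\begin{document}

\title{A monotone and quadratically convergent iteration for the matrix integral equation of Markov-modulated L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first passage matrix $G$ of a Markov-modulated L\'evy process without negative jumps solves a matrix integral equation. The iterations of Bini, Latouche and Meini for this equation have a proven linear rate when the drift is negative and every phase has a Brownian component and a finite jump rate. We introduce a Newton method with an adaptive shift which needs none of these assumptions and no moment condition. It approximates $G$ from below and reaches accuracy $\epsilon$ in $O(\log\log(1/\epsilon))$ steps. The error bound is explicit, holds at zero drift, and does not deteriorate as the drift tends to zero from either side.
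\end{abstract}

\section{Introduction}

\subsection{The problem}
Let $(X_t,J_t)$ be a Markov-modulated L\'evy process. The phase $J_t$ is a Markov chain on $\{1,\dots,n\}$ with irreducible generator $Q$. The level $X_t$ moves as a L\'evy process whose law depends on the phase, and it may also jump when the phase changes. All jumps are upward. The distribution of the phase at the first passage from level $0$ to level $-x$ is then given by a matrix $e^{Gx}$, and $G$ solves a matrix integral equation $F(G)=0$. We are concerned with the computation of $G$.

Functional iterations were proposed by Breuer \cite{breuer} and Simon \cite{simon}, and a spectral method by D'Auria {\it et al.} \cite{dikm}; see Ivanovs {\it et al.} \cite{ilt} for a recent account. Our starting point is the work of Bini, Latouche and Meini \cite{blm}. They assume that every phase has a positive variance and a finite L\'evy measure with a continuous density, and they construct three iterations which increase to $G$. Their bounds on the linear rate come from splittings of an M-matrix which is nonsingular only if the asymptotic drift $\kappa$ is negative \cite[Theorem 6.1]{blm}. For $\kappa=0$ the error after $k$ steps can be of order $1/k$, as we show in Section \ref{sec:ex}.

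More is known about the equations of structured Markov chains. Newton's method converges monotonically, and quadratically in the nonsingular case (Latouche \cite{latouche}, P\'erez {\it et al.} \cite{ptv}). At zero drift the derivative at the solution is singular, and the convergence is in general only linear. Esparza {\it et al.} \cite{ekl} prove that one bit is eventually gained per step for strongly connected positive polynomial systems. The shift of He {\it et al.} \cite{hmr} removes the singularity, and restores the quadratic convergence of cyclic reduction for quadratic equations (Guo \cite{guo}, Li and Meini \cite{lm}). In general, however, it destroys the nonnegativity on which the global convergence of Newton's method rests. For a special Riccati equation of transport theory, Bini {\it et al.} \cite{bip} combine Newton's method with a shift that preserves the sign structure.

\subsection{The results}
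We allow arbitrary L\'evy measures, vanishing variances and any drift. As in \cite{blm}, we compute $I+\tau G$ for a suitable $\tau>0$. Let $p\ge1$ be such that $(I+\tau G)^p$ is positive, and let $\omega$ be the smallest entry of this power. One may always take $p=n$. One may take $p=1$ if every phase has a Brownian component or jumps, in particular under the assumptions of \cite{blm}.

For $\kappa\le0$ we construct a sequence $G_0\le G_1\le\dots\le G$, with one Newton step per term, such that
\begin{equation}\label{eq:main}
\tau\|G-G_k\|_\infty\le 2\cdot 2^{-c\,2^k},\qquad c=\frac{\omega^4}{32p^2},\qquad k=0,1,\dots
\end{equation}
(Theorem \ref{th:main}). The drift, the jump distributions and the dimension enter only through $p$ and $\omega$, and the algorithm does not need to know $\omega$. For $\kappa>0$ we obtain a lower approximation with a bound of the same kind, again depending only on $p$ and $\omega$, from $2k$ Newton steps and $k+1$ Perron eigenproblems of order $n$ (Theorem \ref{th:pos}). Hence, for every drift, accuracy $\epsilon$ is reached in
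\[
O\big(\log\log(1/\epsilon)+\log(p/\omega)\big)
\]
steps, with an absolute implied constant. An example shows that neither term can be dropped for our iteration. We know of no earlier bound of this kind, even for M/G/1-type Markov chains, to which the proofs also apply.

The method rests on one observation. The shift of \cite{hmr} keeps all the positivity that Newton's method needs, provided that it is no larger than a lower bound for the solution, and the current iterate is such a bound. The price is a more expensive step than in \cite{blm}. All our statements concern exact arithmetic.

Sections \ref{sec:not} and \ref{sec:int} collect known facts. Section \ref{sec:pow} turns the integral equation into a power series equation, and Section \ref{sec:shift} introduces the shift. The algorithms are analysed in Section \ref{sec:com} and compared with the earlier ones in Section \ref{sec:ex}.

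\section{Notation and preliminaries}\label{sec:not}
Inequalities and maxima of matrices are entrywise, and $A>B$ means strict inequality in every entry. We write $\rho(A)$ for the spectral radius, $\|A\|$ for the infinity norm, $\ones$ for the vector of ones and $\Delta_y$ for the diagonal matrix with diagonal $y$. A subgenerator is a matrix $Y$ with nonnegative off-diagonal entries and $Y\ones\le0$; it is a generator if $Y\ones=0$.

We use the Perron--Frobenius theory freely \cite{bp}. In particular, if $A\ge0$ and $Ay<y$ for some $y>0$, then $\rho(A)<1$. If $A$ is irreducible, $0\le B\le A$ and $B\ne A$, then $\rho(B)<\rho(A)$. The next result is classical \cite{neuts,book}.

\begin{theorem}\label{th:neuts}
Let $f(X)=\sum_{k\ge0}A_kX^k$, where $A_k\ge0$ and $\sum_kA_k\ones\le\ones$. The iterates of $f$ starting from $0$ increase to the minimal nonnegative solution of $X=f(X)$. This solution is the matrix of first passage probabilities from level $1$ to level $0$ for the Markov chain whose level changes by $k-1$ with phase transition matrix $A_k$.
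\end{theorem}

It follows that the minimal solution lies below every $X\ge0$ such that $f(X)\le X$. We also use the identity
\begin{equation}\label{eq:tel}
X^k-S^k=\sum_{j=0}^{k-1}S^{k-1-j}(X-S)X^j .
\end{equation}

\section{The matrix integral equation}\label{sec:int}
In phase $i$ the level has Laplace exponent
\[
\psi_i(s)=a_is+\tfrac12\sigma_i^2s^2+\int_0^\infty\big(e^{sx}-1-sx\,\mathbb I[x<1]\big)\nu_i(\ud x),\qquad \operatorname{Re}s\le0,
\]
where $\sigma_i\ge0$ and $\int\min(1,x^2)\nu_i(\ud x)<\infty$. The jump at a transition from $i$ to $j$ has an arbitrary law $U_{ij}$ on $[0,\infty)$, and $U_{ii}$ is the unit mass at $0$. The drift $\kappa=\lim_tX_t/t$ may be $+\infty$. For a subgenerator $Y$ define
\begin{align*}
F(Y)={}&\Delta_aY+\tfrac12\Delta_\sigma^2Y^2+\int_0^\infty\Delta_\nu(\ud x)\big(e^{Yx}-I-Yx\,\mathbb I[x<1]\big)\\
&+\int_{[0,\infty)}(Q\circ U(\ud x))e^{Yx},
\end{align*}
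where $\circ$ is the Hadamard product. The same formula with $Y=sI$ defines $F(s)$.

As in \cite{ilt}, we assume that there is no phase in which the level is nondecreasing, so that $\psi_i(s)\to+\infty$ as $s\to-\infty$. This is no loss of generality. First passage never occurs in such a phase, and deleting the time spent in these phases gives a process of the same kind with the same $G$. Its exponent is a Schur complement of $F(s)$.

\begin{theorem}\label{th:G}
The matrix $G$ is a subgenerator with $F(G)=0$, and it is a generator if and only if $\kappa\le0$. Every subgenerator $Y$ with $F(Y)=0$ satisfies $Y\ge G$.
\end{theorem}

\begin{proof}
For the first sentence see \cite[Theorem 2]{dikm} and \cite[Section 3]{ilt}. For the second, fix $j$ and let $\phi(x,i)=(e^{Yx})_{ij}$ for $x\ge0$. This function is nonnegative and bounded, with bounded derivatives. The infinitesimal generator of $(X_t,J_t)$ maps it to $(F(Y)e^{Yx})_{ij}=0$ for $x>0$. Dynkin's formula, applied up to the first passage from $x$ to $0$, gives $e^{Yx}\ge e^{Gx}$. Subtract $I$, divide by $x$ and let $x\to0$.
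\end{proof}

\section{A power series matrix equation}\label{sec:pow}
We use the variable $W=I+\tau Y$ of \cite{blm} and expand the whole equation in powers of $W$, as in the uniformization of queues with Markovian arrivals (Lucantoni \cite{luc}). Fix $\tau>0$ such that
\begin{equation}\label{eq:tau}
\psi_i(-1/\tau)>|q_{ii}|,\qquad i=1,\dots,n,
\end{equation}
which holds for all small $\tau$. For $|z|<1$ write
\[
C(z)=F\big((z-1)/\tau\big)=\sum_{k\ge0}C_kz^k,\qquad C_k=\frac{F^{(k)}(-1/\tau)}{\tau^kk!}.
\]
Differentiation under the integrals shows that $C_k\ge0$ for $k\ge2$ and that $C_1$ is nonnegative off the diagonal. By \eqref{eq:tau}, $C_0$ is nonnegative and irreducible, with positive diagonal. Letting $z\uparrow1$ gives $\sum_kC_k=Q$. Thus, for small $d>0$, the matrices $P_1=I+dC_1$ and $P_k=dC_k$, $k\ne1$, are nonnegative and their sum is stochastic.

\begin{proposition}\label{p:red}
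The minimal nonnegative solution of $W=\sum_kP_kW^k$ is $\wmin=I+\tau G$, and $\wmin^n>0$. If for each $i$ either $\sigma_i>0$, or $\nu_i\ne0$, or the level can jump upon leaving phase $i$, then $\wmin>0$.
\end{proposition}

\begin{proof}
For substochastic $W$ we have $F((W-I)/\tau)=\sum_kC_kW^k$. This holds by the functional calculus if $\rho(W)<1$, and in general by continuity along $\theta W$, $\theta\uparrow1$. As $\wmin$ is substochastic, Theorem \ref{th:G} gives $\wmin\ge I+\tau G$.

Let $b_i$ be the largest root of $\psi_i(-b)=|q_{ii}|$. By convexity and \eqref{eq:tau}, $b_i<1/\tau$. The probability of reaching $-x$ before leaving phase $i$ is $e^{-b_ix}$ \cite[Chapter VII, Theorem 1]{bertoin}, so $G_{ii}\ge-b_i$. Hence $I+\tau G$ is a nonnegative solution, and it equals $\wmin$.

Since $\wmin\ge P_0$, we have $\wmin^k>0$ for $k\ge n$. Let $e_i$ be the $i$th unit vector. If there are jumps in or from phase $i$, then $e_i\tr P_{n+1}\ne0$, and $e_i\tr\wmin\ge e_i\tr P_{n+1}\wmin^{n+1}>0$. If $\sigma_i>0$, then $\alpha=(P_2)_{ii}>0$ and $e_i\tr\wmin\ge\alpha e_i\tr\wmin^2\ge\dots\ge\alpha^ne_i\tr\wmin^{n+1}>0$.
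\end{proof}

From now on, $p\ge1$ and $\omega>0$ are such that
\begin{equation}\label{eq:omega}
\wmin^p\ge\omega\ones\ones\tr,
\end{equation}
and we set $m=1$ if $p=1$, and $m=2p$ otherwise.

We next remove the terms of degrees $1,\dots,m$. Start the chain with blocks $P_k$ at level $1$ and stop it when it leaves $\{1,\dots,m\}$. This happens almost surely, because $P_0$ has a positive diagonal. Let $A_k$ be the matrix of probabilities of stopping at level $k$. Summing over the last state before the exit gives
\[
A(z):=\sum_kA_kz^k=zI+(L_0+L_1z+\dots+L_{m-1}z^{m-1})\,C(z),
\]
where $[L_0,\dots,L_{m-1}]$ is the first block row of the inverse of $(-C_{j-i+1})_{i,j=1}^m$, with $C_k=0$ for $k<0$. For $p=1$ this is just $A(z)=zI-C_1^{-1}C(z)$.

The chain with blocks $A_k$ is the former chain observed at a sequence of stopping times, which includes its first visit to level $0$. By Theorem \ref{th:neuts}, $\wmin$ is therefore the minimal nonnegative solution of
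\begin{equation}\label{eq:f}
X=f(X),\qquad f(X)=A_0+\sum_{k>m}A_kX^k .
\end{equation}
Moreover, $A(1)$ is stochastic and $A_0\ge P_0$.

\section{A shifted matrix equation}\label{sec:shift}
In this section and in Section \ref{s:newton} we use only the following facts: the equation has the form \eqref{eq:f} with $A_k\ge0$, and its minimal nonnegative solution $S$ is stochastic, with $S^p\ge\omega\ones\ones\tr$. If $\kappa\le0$, they hold with $S=\wmin$.

Let $w$ be the stationary probability vector of $S$. Then $w\ge\omega\ones$, and $S^k\ge\omega\ones\ones\tr$ for all $k\ge p$. Define
\[
r=\sum_{k>m}A_k\ones,\qquad B_j=\sum_{k>j}A_kS^{k-1-j},\qquad B(z)=\sum_{j\ge0}B_jz^j .
\]
As $B_j\ones\le r\le\ones$, the series $B(z)$ converges for $|z|<1$. If $0\le X\le S$ or $X\ge S$, then \eqref{eq:tel} gives
\begin{equation}\label{eq:diff}
f(X)-S=\sum_{j\ge0}B_j(X-S)X^j .
\end{equation}
In particular, if $y\ge0$, $t\in\mathbb R$ and $S+tyw\tr\ge0$, then
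\begin{equation}\label{eq:rank}
f(S+tyw\tr)=S+t\,B(1+tw\tr y)\,yw\tr .
\end{equation}

\begin{lemma}\label{l:u}
We have $\rho(B(z))<1$ for $0\le z<1$. There is a probability vector $u$ such that $\sum_jB_ju\le u$, and any such vector satisfies
\begin{equation}\label{eq:ulow}
u\ge\frac\omega2\sum_{k>m}kA_k\ones\ge\omega r .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\rho(B(z))\ge1$, so that $B(z)y\ge y$ for a probability vector $y$. Then $y_i>0$ implies $r_i>0$. Since $S=f(S)\ge\omega r\ones\tr$, for small $t>0$ the matrix $X=S-tyw\tr$ is nonnegative and $1-tw\tr y\ge z$. By \eqref{eq:rank}, $f(X)\le X$. This contradicts the minimality of $S$.

Let $u_z$ be a nonnegative Perron vector of $B(z)$ with sum $1$. Then $B(z_0)u_z\le u_z$ for $0\le z_0\le z<1$. Take a limit point $u$ as $z\uparrow1$, and then let $z_0\uparrow1$. Finally, $S^iu\ge\omega\ones$ for $i\ge p$, so that
\[
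u\ge\sum_{k>m}A_k\sum_{i<k}S^iu\ge\omega\sum_{k>m}(k-p)A_k\ones .
\]
As $k>m$ implies $k\ge2p$, \eqref{eq:ulow} follows.
\end{proof}

We measure errors against the matrix
\[
V=uw\tr,\qquad\text{which satisfies}\quad VS=V,\quad\|V\|\le1 .
\]

Given a vector $\beta\ge0$, define $\Phi_k(X)=X^k$ for $0\le k<p$, and
\begin{equation}\label{eq:phi}
\Phi_k(X)=\Phi_{k-p}(X)\,(X^p-\ones\beta\tr)+\ones\beta\tr\quad(k\ge p),\qquad
f_\beta(X)=\sum_kA_k\Phi_k(X).
\end{equation}
Thus $f_0=f$. For stochastic $X$ we have $\Phi_k(X)=X^k$, so $f_\beta(S)=S$ for every $\beta$. We call a pair $(W,\beta)$ \emph{admissible} if
\[
0\le W\le S\qquad\text{and}\qquad 0\le\ones\beta\tr\le W^p .
\]
In that case $\beta$ is a Doeblin minorant of $S^p$: whatever the present phase, the phase $p$ levels lower is $j$ with probability at least $\beta_j$. The recursion \eqref{eq:phi} credits this probability also to the mass which is still missing from $\Phi_{k-p}(W)$.

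\begin{lemma}\label{l:phi}
Let $(W,\beta)$ be admissible.
\begin{enumerate}
\item[(a)] The entries of $\Phi_k(X)$ are polynomials with nonnegative coefficients in the entries of $X-W$.
\item[(b)] If $W\le X\le S$ and $E\ge0$, then $\sum_kA_k\Phi_k'(X)[E]\le\sum_jB_jEX^j$.
\item[(c)] If $0\le\alpha\le\beta$, then $f_\alpha(W)\le f_\beta(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $X$ and $Z=X^p-\ones\beta\tr$ have the property in (a), which is preserved by sums and products. In particular, $0\le\Phi_k(X)\le S^k$ and $0\le Z\le X^p$ for $W\le X\le S$.

For (b) it suffices to show that $\Phi_k'(X)[E]\le\sum_{j<k}S^{k-1-j}EX^j$. This is clear for $k<p$, and follows by induction from
\[
\Phi_k'(X)[E]=\Phi_{k-p}'(X)[E]\,Z+\Phi_{k-p}(X)\sum_{j<p}X^{p-1-j}EX^j .
\]
For (c), evaluate at $W$ and mark the shift by a superscript. Then
\[
\Phi_k^\beta-\Phi_k^\alpha=(\Phi_{k-p}^\beta-\Phi_{k-p}^\alpha)(W^p-\ones\beta\tr)+(\ones-\Phi_{k-p}^\alpha\ones)(\beta-\alpha)\tr .
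\]
Since $\Phi^\alpha_{k-p}\le S^{k-p}$ is substochastic, this is nonnegative by induction.
\end{proof}

At zero drift there is in general no $\delta>0$ with $f(S+\delta V)\le S+\delta V$. With heavy-tailed jumps, the series $f$ may even diverge at all these points. The shift removes both obstacles.

\begin{lemma}\label{l:super}
Assume that $\beta\ge\frac\omega2w$ and $\ones\beta\tr\le S^p$. Then $f_\beta(S+\delta V)\le S+\delta V$ for $\delta=\omega^2/(4p^2)$.
\end{lemma}

\begin{proof}
Set $X=S+\delta V$, $Z=X^p-\ones\beta\tr\ge0$, and $R_{lp+i}=X^iZ^l$ for $l\ge0$, $0\le i<p$. For $k\ge p$,
\[
\Phi_k(X)-S^k=\big(\Phi_{k-p}(X)-S^{k-p}\big)Z+S^{k-p}(X^p-S^p).
\]
By \eqref{eq:tel} and induction, $\Phi_k(X)-S^k=\delta\sum_{j<k}S^{k-1-j}VR_j$ for all $k$.

Let $\lambda=1+\delta w\tr u\le1+\delta$ and $\mu=\lambda^p-\omega/2$. Then $w\tr X=\lambda w\tr$ and $w\tr Z\le\mu w\tr$. Therefore
\begin{equation}\label{eq:cj}
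f_\beta(X)-S\le\delta\sum_{j\ge0}c_jB_juw\tr,\qquad c_{lp+i}=\lambda^i\mu^l .
\end{equation}
We have $\lambda^i\le1+2i\delta$ for $0\le i\le p$. Hence $\lambda^p\le1+\omega/4$ if $p\ge2$, and the same bound is immediate if $p=1$. It follows that $c_p=\mu\le1-\omega/4$ and that $c_j\le1$ for all $j\ge p$.

If $p=1$, then $c_j\le1$ for all $j$. If $p\ge2$, then $m=2p$, so $B_p$ involves only powers $S^i$ with $i\ge p$, and $B_pu\ge\omega r$. Since $B_ju\le r$ for every $j$,
\[
\sum_{j\ge0}(c_j-1)B_ju\le\sum_{j<p}2j\delta\,r-\frac{\omega^2}4r\le\Big(p^2\delta-\frac{\omega^2}4\Big)r=0 .
\]
In both cases $\sum_jc_jB_ju\le\sum_jB_ju\le u$, and \eqref{eq:cj} gives the claim.
\end{proof}

\section{Computational methods}\label{sec:com}

\subsection{Shifted Newton iteration}\label{s:newton}
For an admissible pair with $W\ne S$, let
\[
N_\beta(W)=W+\big(I-f_\beta'(W)\big)^{-1}\big[f_\beta(W)-W\big]
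\]
be the Newton step, where $\beta$ is held fixed in the derivative. Set $N_\beta(S)=S$. Our iteration uses the largest admissible shift at each step:
\begin{equation}\label{eq:it}
W_0=0,\qquad(\beta_k)_j=\min_i(W_k^p)_{ij},\qquad W_{k+1}=N_{\beta_k}(W_k).
\end{equation}
It is summarized in Algorithm \ref{alg:1}. Since $W_k\le S$, as we prove below, the quantity $\|\ones-W_k\ones\|$ in the stopping test is exactly the error $\|S-W_k\|$.

\begin{algorithm}
\caption{Shifted Newton algorithm, $\kappa\le0$}\label{alg:1}
\begin{algorithmic}[1]
\REQUIRE The function $F$, $\tau$ satisfying \eqref{eq:tau}, $p$ such that $\wmin^p>0$, a tolerance $\epsilon>0$.
\ENSURE A matrix $\widetilde G\le G$ with $\tau\|G-\widetilde G\|\le\epsilon$.
\STATE Set $W=0$.
\WHILE{$\|\ones-W\ones\|>\epsilon$}
\STATE Let $\beta$ be the vector of the column minima of $W^p$, and replace $W$ by $N_\beta(W)$.
\ENDWHILE
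\STATE Set $\widetilde G=\tau^{-1}(W-I)$.
\end{algorithmic}
\end{algorithm}

We first analyse a single step. Estimate \eqref{eq:half} adapts the cone vector argument of Esparza {\it et al.} \cite{ekl}.

\begin{lemma}\label{l:step}
Let $(W,\beta)$ be admissible, with $W\ne S$. Then $f_\beta$ is analytic near $W$, $\rho(f_\beta'(W))<1$, and $N_\beta(W)\le S$. If $S-W\le tV$, then
\begin{equation}\label{eq:half}
S-N_\beta(W)\le\frac t2\,V .
\end{equation}
If, in addition, $f_\beta(S+\delta V)\le S+\delta V$ for some $\delta>0$, then
\begin{equation}\label{eq:quad}
S-N_\beta(W)\le\frac{t^2}{2t+\delta}\,V .
\end{equation}
\end{lemma}

\begin{proof}
Write $g=f_\beta$. As $S$ is irreducible, $\rho(W)<1$, and so $\rho(W^p-\ones\beta\tr)<1$. With $Z=X^p-\ones\beta\tr$ we have
\begin{equation}\label{eq:expl}
\Phi_{lp+i}(X)=X^iZ^l+\ones\beta\tr\sum_{j<l}Z^j,\qquad0\le i<p .
\end{equation}
Hence the $\Phi_k$ are uniformly bounded on a complex neighbourhood of $W$, where $g$ is analytic and may be differentiated term by term. At other points $X\ge W$ we understand the derivatives of $g$ term by term. By Lemma \ref{l:phi}(a), the derivatives of all orders in nonnegative directions are series of nonnegative terms, nondecreasing in $X$.

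Let $\mathcal J=g'(W)$, a nonnegative operator. Take $z\in(\rho(W),1)$, and set $v\tr=\ones\tr(zI-W)^{-1}$ and $y=(I-B(z))^{-1}\ones$. These vectors are positive, $v\tr W\le zv\tr$, and $B(z)y<y$. By Lemma \ref{l:phi}(b), $\mathcal J[yv\tr]\le B(z)yv\tr<yv\tr$. Thus $\rho(\mathcal J)<1$ and $(I-\mathcal J)^{-1}\ge0$.

With $E=S-W$ we have
\[
(I-\mathcal J)[S-N_\beta(W)]=R,\qquad R:=g(S)-g(W)-\mathcal J[E]\ge0,
\]
so that $N_\beta(W)\le S$. Lemmas \ref{l:u} and \ref{l:phi}(b) give $g'(S)[V]\le V$. Hence
\[
(I-\mathcal J)[V]=D_1+D_2,\qquad D_1=g'(S)[V]-\mathcal J[V]\ge0,\quad D_2=V-g'(S)[V]\ge0 .
\]
The function $s\mapsto(g'(W+sE)-\mathcal J)[V]$ is entrywise convex on $[0,1]$, with values $0$ and $D_1$ at the endpoints. If $E\le tV$, we obtain
\[
R=\int_0^1(g'(W+sE)-\mathcal J)[E]\,\ud s\le t\int_0^1sD_1\,\ud s=\frac t2D_1 .
\]
As $D_1\le(I-\mathcal J)[V]$, applying $(I-\mathcal J)^{-1}$ proves \eqref{eq:half}.

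Under the last assumption, Taylor's formula gives
\[
S+\delta g'(S)[V]+\tfrac12\delta^2g''(S)[V,V]\le g(S+\delta V)\le S+\delta V,
\]
that is, $g''(S)[V,V]\le2D_2/\delta$. Therefore
\[
D_1=\int_0^1g''(W+sE)[E,V]\,\ud s\le t\,g''(S)[V,V]\le\frac{2t}\delta D_2 .
\]
It follows that $D_1\le\frac{2t}{2t+\delta}(D_1+D_2)$, so $R\le\frac{t^2}{2t+\delta}(I-\mathcal J)[V]$. This proves \eqref{eq:quad}.
\end{proof}

\begin{theorem}\label{th:main}
The sequence \eqref{eq:it} is well defined, $0\le W_k\le W_{k+1}\le S$, and
\[
\|S-W_k\|\le2\cdot2^{-c\,2^k}\quad\text{for all }k\ge0,\qquad c=\frac{\omega^4}{32p^2}.
\]
In particular, if $\kappa\le0$, then $G_k=\tau^{-1}(W_k-I)$ satisfies \eqref{eq:main}, and for $0<\epsilon<1$ Algorithm \ref{alg:1} stops after at most
\[
\big\lceil\log_2\log_2(2/\epsilon)+4\log_2(1/\omega)+2\log_2p\big\rceil+5
\]
steps.
\end{theorem}

\begin{proof}
We show by induction that $0\le W_k\le S$ and $W_k\le f_{\beta_k}(W_k)$. This is clear for $k=0$, and the inductive step is trivial if $W_k=S$. Otherwise $(W_k,\beta_k)$ is admissible, and Lemma \ref{l:step} gives $W_k\le W_{k+1}\le S$. Thus $\beta_k\le\beta_{k+1}$. By parts (c) and (a) of Lemma \ref{l:phi},
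\[
f_{\beta_{k+1}}(W_{k+1})\ge f_{\beta_k}(W_{k+1})\ge f_{\beta_k}(W_k)+f_{\beta_k}'(W_k)[W_{k+1}-W_k]=W_{k+1}.
\]

We now construct numbers $t_k$ such that $S-W_k\le t_kV$. Since $\beta_0=0$ and $f'(0)=0$, we have $W_1=A_0$. By \eqref{eq:ulow} and $w\ge\omega\ones$,
\[
S-W_1=\sum_{k>m}A_kS^k\le r\ones\tr\le\omega^{-2}V .
\]
Let $\delta=\omega^2/(4p^2)$, and let $k_0$ be the least integer with $2^{k_0}\ge16p^2/\omega^4$. Then $2^{k_0}<1/c$. By \eqref{eq:half} we may take $t_k=2^{1-k}\omega^{-2}$ for $1\le k\le k_0$, so that $t_{k_0}\le\delta/2$.

Suppose that $t_k\le\delta/2$. Then $pt_k\le\omega/2$. By \eqref{eq:tel} and $S^iu\le\ones$,
\[
W_k^p\ge S^p-t_k\sum_{j<p}S^{p-1-j}VS^j\ge\omega\ones w\tr-pt_k\ones w\tr\ge\frac\omega2\ones w\tr .
\]
Hence $\beta_k\ge\frac\omega2w$. By Lemma \ref{l:super} and \eqref{eq:quad}, we may take $t_{k+1}=t_k^2/\delta\le\delta/2$. Consequently, for $k\ge k_0$,
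\[
\|S-W_k\|\le t_k\le\delta\,2^{-2^{k-k_0}}\le2^{-c\,2^k}.
\]
For $k<k_0$ the asserted bound exceeds $1$, and $\|S-W_k\|\le1$.
\end{proof}

\subsection{Positive drift}
Let $0<\kappa\le\infty$. Then $\wmin h=\xi h$ with $0<\xi<1$ and $h>0$. The usual exponential change of measure,
\begin{equation}\label{eq:scale}
X\mapsto\xi^{-1}\Delta_h^{-1}X\Delta_h,\qquad A_k\mapsto\xi^{k-1}\Delta_h^{-1}A_k\Delta_h,
\end{equation}
preserves the order and the form of \eqref{eq:f}, and it commutes with $f$ and with the unshifted Newton step $N_0$. We call it \emph{scaling by} $(\xi,h)$. The minimal solution $S$ of the scaled equation is stochastic. From $h\ge\wmin^ph$ and \eqref{eq:omega} we get $\min_ih_i\ge\omega\max_ih_i$. Hence
\begin{equation}\label{eq:omhat}
S^p\ge\widehat\omega\ones\ones\tr,\qquad\widehat\omega=\omega^2,
\end{equation}
and undoing the scaling multiplies norms by at most $1/\omega$.

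If $(\xi,h)$ is known, Theorem \ref{th:main} applies to the scaled equation. However, $\xi$ is itself the root of a nonlinear equation, which for $n=1$ is the whole problem. We show that it is enough to know $1-\xi$ within a factor of $2$. Define $\varrho(z)=\rho(A(z))/z$ for $0<z\le1$.

\begin{lemma}\label{l:rho}
The function $\varrho$ is strictly decreasing on $(0,\xi]$, $\varrho(\xi)=1$, and $\varrho<1$ on $(\xi,1)$. For $0<z\le\xi$, the minimal nonnegative solution $W_z$ of $X=f(X)/\varrho(z)$ satisfies $W_z\le\wmin$, $W_z^p>0$ and $W_zh_z=zh_z$, where $h_z$ is the Perron vector of $A(z)$.
\end{lemma}

\begin{proof}
By Kingman's theorem \cite{kingman}, the spectral radius of a matrix with log-convex or identically zero entries is log-convex. So $\theta\mapsto\log\varrho(e^\theta)$ is convex on $(-\infty,0]$. It is analytic for $\theta<0$, since $A(z)$ is irreducible, and it tends to $+\infty$ as $\theta\to-\infty$, since $\rho(A_0)>0$. It is therefore constant on no interval. It vanishes at $0$, and also at $\log\xi$ because $A(\xi)h=\xi h$. The first sentence follows.

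As $\varrho(z)\ge1$, Theorem \ref{th:neuts} shows that $W_z\le\wmin$ and that the two matrices have the same zero pattern. The Perron pair $(\xi',h')$ of $W_z$ satisfies $\xi'\le\xi$ and $A(\xi')h'=\varrho(z)\xi'h'$. Thus $\varrho(\xi')=\varrho(z)$, which forces $\xi'=z$ and makes $h'$ a multiple of $h_z$.
\end{proof}

\begin{lemma}\label{l:plain}
For the equation scaled by $(\xi,h)$, the vector $u$ of Lemma \ref{l:u} may be chosen so that $f(S+\delta V)\le S+\delta V$ with $\delta=1-\xi$.
\end{lemma}

\begin{proof}
Let $\widehat A(z)$ be the scaled series and let $1<z<1/\xi$. Then $\widehat A(z)$ and $B(z)$ converge, and
\[
zI-\widehat A(z)=(I-B(z))(zI-S).
\]
Also $\rho(\widehat A(z))=z\varrho(\xi z)<z$. If $y>0$ is the left Perron vector of $\widehat A(z)$, then
\[
y\tr(I-B(z))=\big(z-\rho(\widehat A(z))\big)\,y\tr(zI-S)^{-1}>0,
\]
so $\rho(B(z))<1$. As in Lemma \ref{l:u}, a limit point of Perron vectors for $z\uparrow1/\xi$ gives a probability vector $u$ with $\sum_j\xi^{-j}B_ju\le u$. Since $1+\delta w\tr u\le1/\xi$, the claim follows from \eqref{eq:rank}.
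\end{proof}

Algorithm \ref{alg:2} locates $1-\xi$, solves a nearby equation whose Perron pair is known exactly, and corrects the result by Newton steps without shift.

\begin{algorithm}
\caption{Shifted Newton algorithm, $\kappa>0$}\label{alg:2}
\begin{algorithmic}[1]
\REQUIRE $F$, $\tau$ and $p$ as in Algorithm \ref{alg:1}, an integer $K\ge1$.
\ENSURE A matrix $\widetilde G\le G$.
\STATE By $K$ bisection steps, find the largest $j\in\{0,\dots,2^K-1\}$ such that $z=1-2^{-j}\le\xi$. For $j\ge1$ this condition is $\varrho(z)\ge1$.
\STATE If $j=0$, set $X=0$. Otherwise, apply $K$ steps of \eqref{eq:it} to the equation $X=f(X)/\varrho(z)$ scaled by $(z,h_z)$, and undo the scaling to obtain $X$.
\STATE Replace $X$ by $\max(X,f(X))$.
\STATE Repeat $K$ times: replace $X$ by $\max(X,N_0(X))$.
\STATE Set $\widetilde G=\tau^{-1}(X-I)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:pos}
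If $0<\kappa\le\infty$, Algorithm \ref{alg:2} is well defined, $\widetilde G\le G$, and
\[
\tau\|G-\widetilde G\|\le\omega^{-1}\Gamma\,2^{-2^K/\Gamma},\qquad\Gamma=2^{13}p^2\omega^{-16}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{l:rho} and Theorem \ref{th:main}, line 2 is well defined and yields $0\le X\le\wmin$. By Lemma \ref{l:step}, lines 3 and 4 preserve these inequalities, and they do not decrease $X$. For the rest of the proof we scale all matrices by $(\xi,h)$. Set
\[
\theta=2^{-2^K/\Gamma},\qquad\eta=1-z,\qquad\delta=1-\xi,\qquad M=4p/\widehat\omega^3 .
\]
We must show that the final error is at most $\Gamma\theta$.

Step 1: the error $e=\|S-X\|$ after line 2 satisfies
\begin{equation}\label{eq:e}
e\le M(\eta+\theta).
\end{equation}
As $e\le1$, we may assume that $\eta\le1/M$, and so $j\ge1$. Let $T\le S$ be the scaled version of $W_z$. Its Perron root is $\zeta=z/\xi\in[1-\eta,1]$. Let $y$ be its Perron vector, with largest entry $1$. For $i\ge1$,
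\[
w\tr(S^i-T^i)y=(1-\zeta^i)w\tr y\le i\eta,\qquad\text{so}\qquad(S^i-T^i)y\le(i\eta/\widehat\omega)\ones .
\]
Together with \eqref{eq:omhat}, this gives $y\ge T^py\ge(\widehat\omega-p\eta/\widehat\omega)\ones\ge\frac12\widehat\omega\ones$. Hence $\|S^i-T^i\|\le2i\eta/\widehat\omega^2$. In particular, $\|S-T\|\le M\eta$ and $T^p\ge\frac12\widehat\omega\ones\ones\tr$.

The stochastic matrix approximated in line 2 is $\zeta^{-1}\Delta_y^{-1}T\Delta_y$. The entries of its $p$th power are at least $\widehat\omega^2/4$, so Theorem \ref{th:main} applies with $c=1/\Gamma$. It gives $\|T-X\|\le(2/\widehat\omega)\,2\theta\le M\theta$, which proves \eqref{eq:e}.

Step 2: by the choice of $j$, either $\eta<2\delta$ or $\eta=2^{1-2^K}\le2\theta$. Thus $e\le2M\delta+3M\theta$, and either $e\le6M\theta$ or $e\le4M\delta$. In the first case we are done, since $6M\le\Gamma$.

In the second case, take $u$ as in Lemma \ref{l:plain}. From $S-X\le(e/\widehat\omega)\ones w\tr$, \eqref{eq:diff} and \eqref{eq:ulow} we obtain
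\[
S-f(X)\le\frac e{\widehat\omega}\sum_{k>m}kA_k\ones w\tr\le\frac{2e}{\widehat\omega^2}V\le\frac{32p}{\widehat\omega^5}\,\delta V\le(\Gamma-1)\delta V .
\]
By \eqref{eq:quad} with $\beta=0$, after $k$ repetitions of line 4 we have $S-X\le t_kV$, where $t_0=(\Gamma-1)\delta$ and $t_{k+1}=t_k^2/(2t_k+\delta)$. The sequence $t_k$ decreases, and the ratio $t_k/(t_k+\delta)$ is squared at each step. Therefore
\[
t_K\le(t_0+\delta)(1-1/\Gamma)^{2^K}\le\Gamma\theta .\qedhere
\]
\end{proof}

\subsection{The cost of a step}
Let $p=1$ and $Z=W-\ones\beta\tr$. By \eqref{eq:expl} and $C(1)\ones=0$,
\[
f_\beta(W)-W=-C_1^{-1}\sum_k\widetilde C_kZ^k,\qquad
\widetilde C(z)=\sum_k\widetilde C_kz^k=C(z)\Big(I+\frac{\ones\beta\tr}{z-1}\Big),
\]
which is the shift of \cite{hmr}. The Taylor coefficients need not be computed. Suppose that $Z=\sum_i\lambda_ix_iy_i\tr$ is diagonalizable, with right eigenvectors $x_i$ and dual basis $y_i$. Multiplying the Newton equation by $x_j$ shows that the correction $H=N_\beta(W)-W$ solves
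\[
\Big(\sum_{i=1}^n\widetilde C[\lambda_i,\lambda_j]\,x_iy_i\tr\Big)Hx_j=-\widetilde C(\lambda_j)x_j,\qquad j=1,\dots,n,
\]
where $\widetilde C[\cdot,\cdot]$ is the divided difference. A step thus takes $n$ evaluations of $F$ and $F'$ in the open left half-plane, and $O(n^4)$ operations. For general $Z$ one uses the Schur form, as in \cite{ptv}. For $p>1$ one may solve the linear system of order $n^2$ directly. A step of the iterations in \cite{blm} costs $O(n^3)$ per quadrature node, so they may remain faster when $n$ is large and $\kappa$ is far from zero.

\section{Examples}\label{sec:ex}
In both examples $\kappa=0$, the assumptions of \cite{blm} hold, and the iterations reduce to scalar recurrences.

\subsection*{Example 1}
Take $n=2$, $a=0$, $\sigma=\ones$, no jumps, and
\[
Q=\omega^2\begin{bmatrix}-1&1\\1&-1\end{bmatrix},\qquad0<\omega\le\tfrac14 .
\]
Then $G=Q/\omega$. With $\tau=p=1$, the smallest entry of $S=I+G$ is $\omega$, and
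\[
f_\beta(X)=\tfrac12(I+X^2)+Q+\tfrac12(\ones-X\ones)\beta\tr .
\]
By symmetry, $W_k$ has eigenvectors $(1,1)\tr$ and $(1,-1)\tr$. Denote the eigenvalues by $1-x_k$ and $1-y_k$. Then $\|S-W_k\|=x_k$, $\beta_k=\frac12(y_k-x_k)\ones$, and \eqref{eq:it} becomes
\[
x_{k+1}=\frac{x_k^2}{x_k+y_k},\qquad y_{k+1}=\frac12\Big(y_k+\frac{4\omega^2}{y_k}\Big),\qquad x_0=y_0=1 .
\]
Without the shift, Newton's method gives $x_{k+1}=x_k/2$. The $U$-based iteration of \cite{blm} gives $x_{k+1}=x_k/(1+x_k)$, that is, $x_k=1/(k+1)$. Table \ref{tab} lists these errors.

\begin{table}[h]
\centering
\begin{tabular}{l|cccccc}
$k$&2&3&4&5&6&7\\\hline
$U$-based&3.3e-1&2.5e-1&2.0e-1&1.7e-1&1.4e-1&1.3e-1\\
Newton&2.5e-1&1.3e-1&6.3e-2&3.1e-2&1.6e-2&7.8e-3\\
Algorithm \ref{alg:1}&2.2e-1&6.7e-2&8.0e-3&1.2e-4&3.1e-8&1.9e-15
\end{tabular}
\caption{Example 1 with $\omega=1/4$. Error after $k$ steps, from the scalar recurrences.}\label{tab}
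\end{table}

The example also bounds the speed of Algorithm \ref{alg:1}. The ratio $(y_k-2\omega)/(y_k+2\omega)$ is squared at each step, and $y_k-2\omega$ is an eigenvalue of $S-W_k$. Hence
\[
\|S-W_k\|\ge4\omega\Big(\frac{1-2\omega}{1+2\omega}\Big)^{2^k}.
\]
For $\epsilon\le\omega^2$ the algorithm therefore takes at least $\log_2\log_2(1/\epsilon)+\log_2(1/\omega)-O(1)$ steps. So, for $p=1$, the count in Theorem \ref{th:main} is sharp up to the additive constant and the coefficient of $\log_2(1/\omega)$. The best value of that coefficient lies between $1$ and $4$, and we have not determined it.

\subsection*{Example 2}
Modify Example 1 by taking $a=-\ones$ and $\nu_i(\ud x)=e^{-x}\ud x$. The QME-based and NARE-based iterations of \cite{blm}, started from zero, produce matrices $G_k\le G$ with $G_k\ones=-x_k\ones$, where $x_0>0$ and
\[
\tfrac12x_{k+1}^2+x_{k+1}=\frac{x_k}{1+x_k}.
\]
Thus $x_{k+1}=x_k-\frac32x_k^2+O(x_k^3)$ and $\|G-G_k\|=x_k\sim2/(3k)$. These monotone iterations need a number of steps of order $1/\epsilon$, while Algorithm \ref{alg:1} needs at most $\log_2\log_2(1/\epsilon)+O(1)$.

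\end{document}
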